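\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dimension of the Bergman space and capacity]{The dimension of the Bergman space and the Monge--Amp\`ere capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arbitrary pseudoconvex domain, or Stein manifold, the dimension of the Bergman space obeys an asymptotic law whose leading coefficient is the Bedford--Taylor capacity. This solves the $L^2$ form of Kolmogorov's width problem without regularity assumptions and gives a counterpart of Carleson's criterion in every dimension. As a consequence, one boundary point of finite type forces all entire curves in a pseudoconvex domain into a single pluripolar set.
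\end{abstract}
\maketitle

\section{Introduction}

For a domain $\Omega\subset\C^n$, let $A^2(\Omega)$ be its Bergman space, which consists of the holomorphic functions $f$ with
$$\|f\|^2=\int_\Omega|f|^2\,dV<\infty .$$
In this article the size of $A^2(\Omega)$ is computed, to leading order, for every pseudoconvex domain.

In the plane, capacity decides everything. By theorems of Carleson \cite[\S VI]{Car} and Wiegerinck \cite{Wie}, the space $A^2(\Omega)$ is infinite dimensional if $\C\setminus\Omega$ has positive logarithmic capacity, and trivial otherwise. In higher dimensions, Gallagher, Harz and Herbort \cite{GHH} proved that $\dim A^2(\Omega)=\infty$ whenever $\Omega$ is pseudoconvex and differs from its core $\mathfrak c'(\Omega)$. This means that some plurisubharmonic function, bounded from above and without Lelong numbers, is strictly plurisubharmonic near a point. They verified the condition for domains with a boundary point of finite type, and deduced that no strictly pseudoconvex domain with non-empty boundary contains a Fatou--Bieberbach domain.

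The planar statement does not carry over literally. Yuan \cite{Yuan} recently found a pseudoconvex domain in $\C^2$ with $\dim A^2(\Omega)=1$, and examples of every finite dimension in $\C^3$. The purpose of this article is to show that the link between the Bergman space and capacity survives in a quantitative form. For a compact set $K\subset\Omega$ and $t\geq0$, put
$$N_\Omega(K,t)=\sup\big\{\dim V: V\subset A^2(\Omega)\text{ linear},\ \|f\|\le e^t\max_K|f|\text{ for all }f\in V\big\}.$$
If $K$ is not pluripolar, then $N_\Omega(K,t)$ increases to $\dim A^2(\Omega)$ as $t\to\infty$.

To find the growth of this function is the $L^2$ form of Kolmogorov's problem on widths, see Remark \ref{R:remark}. The problem was posed for bounded holomorphic functions. In the plane it was solved by Widom \cite{Wid}. Zakharyuta conjectured the answer in several variables and reduced it to a statement on multipole Green functions, see \cite{Zak}, which was proved by Nivoche \cite{Niv} and Poletsky \cite{Pol}. Bandtlow and Nivoche \cite{BN} later gave a direct solution for strictly hyperconvex domains and non-pluripolar compact sets. Such a domain is bounded and has a continuous plurisubharmonic defining function on a neighbourhood of its closure. No assumption of this kind is made below.

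\medskip

The results hold on any connected Stein manifold $\Omega$ of dimension $n$. There $A^2(\Omega)$ denotes the space of square-integrable holomorphic $n$-forms, and $|f|$ is defined by $|f|^2dV=2^{-n}i^{n^2}f\wedge\bar f$ for a fixed smooth volume form $dV$. We write $dd^c=\frac i\pi\partial\dbar$ and $\MA(u)=(dd^cu)^n$. The Bedford--Taylor capacity of a Borel set $E\Subset\Omega$ is
$$C(E,\Omega)=\sup\Big\{\int_E\MA(u): u\text{ plurisubharmonic on }\Omega,\ -1\le u\le0\Big\}.$$

\begin{theorem}\label{T:main}
Let $\Omega$ be a pseudoconvex domain in $\C^n$ or, more generally, a connected Stein manifold of dimension $n$. Then, for every compact set $K\subset\Omega$,
$$\lim_{t\to\infty}\frac{N_\Omega(K,t)}{t^n}=\frac{C(K,\Omega)}{n!}.$$
\end{theorem}

This leads to a necessary and sufficient criterion. For planar domains, condition (iii) below is equivalent to that of Carleson.

\begin{theorem}\label{T:criterion}
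For $\Omega$ as in Theorem \ref{T:main}, the following are equivalent.
\begin{itemize}
\item[(i)] $\lim t^{-n}N_\Omega(K,t)>0$ for some compact set $K$.
\item[(ii)] $\lim t^{-n}N_\Omega(K,t)>0$ for every non-pluripolar compact set $K$.
\item[(iii)] There are two different bounded plurisubharmonic functions on $\Omega$ which agree outside a compact set.
\end{itemize}
They are implied by each of the next two conditions, and for $n=2$ all five are equivalent.
\begin{itemize}
\item[(iv)] Some negative plurisubharmonic function $\varphi\not\equiv-\infty$ on $\Omega$ is strictly plurisubharmonic near one point.
\item[(v)] Some negative plurisubharmonic function $\varphi\not\equiv-\infty$ on $\Omega$ is strictly plurisubharmonic near every point.
\end{itemize}
\end{theorem}

If (i)--(iii) hold, we say that $A^2(\Omega)$ has \emph{maximal growth}. So in dimension two the hypothesis of \cite{GHH} becomes necessary for maximal growth once Lelong numbers are permitted, and the corresponding core is either empty or all of $\Omega$. The last assertion fails in $\C^3$, see Example \ref{E:three}. In every dimension, however, maximal growth has consequences at all points outside a small set.

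\begin{theorem}\label{T:hyperbolic}
Let $\Omega$ be as in Theorem \ref{T:main}, and let $A^2(\Omega)$ have maximal growth.
\begin{itemize}
\item[(a)] There is a pluripolar set $Z\subset\Omega$ such that the Kobayashi--Royden metric is non-degenerate at each point of $\Omega\setminus Z$. In particular, $Z$ contains the image of every non-constant holomorphic map $\C\to\Omega$.
\item[(b)] For each $k$, the space $A^2(\Omega)$ generates all $k$-jets outside a proper analytic subset. In particular, the Bergman metric exists outside such a subset.
\end{itemize}
\end{theorem}

By \cite[Theorem 2]{GHH}, condition (iv) holds as soon as $b\Omega$ is smooth and of finite type near one point. The result on Fatou--Bieberbach domains, which answered a question from \cite{HST}, can therefore be strengthened as follows.

\begin{corollary}\label{C:finitetype}
If a pseudoconvex domain in $\C^n$ has one smooth boundary point of finite D'Angelo type, then the union of its entire curves is pluripolar.
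\end{corollary}

The theorem also applies to coverings; compare \cite{BD}, where a bounded strictly plurisubharmonic function on a covering is shown to imply general type.

\begin{corollary}\label{C:cover}
Let $X$ be a connected projective manifold. Assume that some connected unramified covering of $X$ carries a bounded plurisubharmonic function which is strictly plurisubharmonic near one point. Then the union of the entire curves in $X$ is pluripolar.
\end{corollary}

The main difficulty is the lower bound in Theorem \ref{T:main}. A domain of positive capacity may contain a dense family of complex lines, see Example \ref{E:lines}. Then no bounded weight is strictly plurisubharmonic anywhere, and H\"ormander's estimate cannot be used with the usual smooth cut-off functions. We cut off with a function of the difference of two bounded plurisubharmonic functions instead. In effect, the Bergman space is localized in the plurifine topology.

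When the capacity vanishes, Theorem \ref{T:main} only gives $N_\Omega(K,t)=o(t^n)$. It does not decide the question in \cite{Yuan} of whether $2\le\dim A^2(\Omega)<\infty$ can occur for a pseudoconvex domain in $\C^2$.

\section{Proofs}

Regard $\Omega$ as a closed submanifold of a Euclidean space with coordinates $z$. Fix an exhaustion $D_1\Subset D_2\Subset\cdots$ of $\Omega$ by smoothly bounded strictly pseudoconvex domains; $D$ always denotes one of them. Composition with a holomorphic retraction onto $\Omega$, followed by convolution, turns a plurisubharmonic function $u$ into smooth plurisubharmonic functions $u^{(k)}$, defined near $\bar D$ for large $k$ and decreasing to $u$. This operation preserves inequalities. If $u=v$ outside a compact set, then $u^{(k)}=v^{(k)}$ outside any given neighbourhood of that set for large $k$.

We use the following facts on bounded plurisubharmonic functions, due to Bedford and Taylor \cite{BT82,BT87}.
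\begin{itemize}
\item[(P1)] These functions are continuous outside open sets of arbitrarily small capacity, and $\MA(u)$ does not charge pluripolar sets. If $u_k\downarrow u$, then $\MA(u_k)\to\MA(u)$ weakly, and $u_k\to u$ in capacity on compact sets.
\item[(P2)] If $\MA(u)=0$, then $u$ is maximal. If $u\le v$ on $D$ and both tend to $0$ at $bD$, then $\int_D\MA(v)\le\int_D\MA(u)$.
\item[(P3)] For $E\Subset D$ open or compact, let $u_{E,D}$ be the regularized supremum of all plurisubharmonic $v\le0$ on $D$ with $v\le-1$ on $E$. It tends to $0$ at $bD$. It equals $-1$ in the interior of $E$, and on $E$ outside a pluripolar set. The measure $\MA(u_{E,D})$ is carried by $\bar E$ and has mass $C(E,D)<\infty$. If compact sets $K_k$ decrease to $K$, then $C(K_k,D)\to C(K,D)$.
\item[(P4)] For a coordinate ball $B\Subset\Omega$ there is a plurisubharmonic $\hat u\geq u$ with $\hat u=u$ outside $B$ and $\MA(\hat u)=0$ in $B$.
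\item[(P5)] $\MA(\max(u,v))=\MA(u)$ on $\{u>v\}$. Any union of sets of the form $\{u>v\}$ differs from a countable subunion by a pluripolar set. A non-pluripolar Borel set contains a non-pluripolar compact set.
\end{itemize}

The functions $u_{K,D_j}$ decrease to a plurisubharmonic function $u$ on $\Omega$ with $-1\le u\le0$. By (P1) and (P3), $\int_K\MA(u)=\lim C(K,D_j)$. Since $C(K,\Omega)\le C(K,D_j)$, it follows that
\begin{equation}\label{E:exhaust}
C(K,\Omega)=\lim_{j\to\infty}C(K,D_j).
\end{equation}

\subsection*{Proof of Theorem \ref{T:main}}

Two $L^2$ estimates are needed. The first is H\"ormander's theorem, in the form given by Demailly \cite{Dem}.

\begin{theorem}\label{T:Hormander}
Let $\Theta$ be a K\"ahler form on $D$, and let $\Psi$ be plurisubharmonic with $i\partial\dbar\Psi\geq\Theta$. Let $\chi$ be a real test function with $i\partial\chi\wedge\dbar\chi\le H\Theta$, and let $F$ be a holomorphic $n$-form near its support. Then there is a holomorphic $n$-form $f$ on $D$ with
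$$\int_D|f-\chi F|^2e^{-\Psi}dV\le\int_{\operatorname{supp}\chi}H|F|^2e^{-\Psi}dV.$$
\end{theorem}

The second is a special case of the Ohsawa--Takegoshi theorem with optimal constant \cite{GZ,BL}.

\begin{theorem}\label{T:OT}
Let $W$ be a bounded plurisubharmonic function on a Euclidean ball $B$ with centre $0$. Then there is a holomorphic function $F$ on $B$ with $F(0)=1$ and $\int_B|F|^2e^{-W}d\lambda\le\lambda(B)e^{-W(0)}$, where $\lambda$ is Lebesgue measure.
\end{theorem}

Write $\|f\|^2_{E,\psi}=\int_E|f|^2e^{-2\psi}dV$. For an open set $U$, let
$$B_{U,\psi}(p)=\sup\big\{|f(p)|^2e^{-2\psi(p)}: f\text{ holomorphic on }U,\ \|f\|_{U,\psi}\le1\big\}.$$
This is the sum of $|f(p)|^2e^{-2\psi(p)}$ over an orthonormal basis. Part (a) of the next lemma is the local Morse inequality of \cite{Ber,Lin}.

\begin{lemma}\label{L:density}
Let $\varphi$ be smooth and strictly plurisubharmonic on $U$.
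\begin{itemize}
\item[(a)] $n!\,t^{-n}B_{U,t\varphi}\,dV\le(1+o(1))\MA(\varphi)$ as $t\to\infty$, locally uniformly on $U$.
\item[(b)] If $U=D$ and $w$ is a bounded plurisubharmonic function on $D$, then $\liminf n!\,t^{-n}B_{D,t(\varphi+w)}\,dV\geq\MA(\varphi)$ at every point.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates $x$ centred at $p$ such that $2\varphi=2\re P+|x|^2+O(|x|^3)$ for a holomorphic polynomial $P$. Then $\MA(\varphi)=n!\,\pi^{-n}d\lambda$ at $p$. For (a), apply the mean value inequality to $|fe^{-tP}|^2$ on the ball $|x|<t^{-2/5}$, with the radial weight $e^{-t|x|^2}$.

For (b), fix a large number $R$. Choose an integer $m>R^2$ such that $e^{-|\zeta|^2}\le(1+1/R)(1-|\zeta|^2/m)^m$ for $|\zeta|\le R$. For large $t$, the function $W(\zeta)=2tw(\zeta/\sqrt t)$ is defined for $|\zeta|<\sqrt m$. View it as a function on the ball of radius $\sqrt m$ in $\C^n_\zeta\times\C^m$, apply Theorem \ref{T:OT}, and restrict to $\C^n\times\{0\}$. The mean value inequality in the last $m$ variables shows that the resulting function $F$ satisfies $F(0)=1$ and
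$$\int_{|\zeta|^2<m}|F|^2e^{-W}\Big(1-\frac{|\zeta|^2}m\Big)^md\lambda\le e^{-W(0)}\int_{|\zeta|^2<m}\Big(1-\frac{|\zeta|^2}m\Big)^md\lambda\le\pi^ne^{-W(0)}.$$
Put $F_t=F(\sqrt t\,x)e^{tP}dx_1\wedge\dots\wedge dx_n$ and $y=\sqrt t\,x/R$. At $p$ we have $|F_t|^2e^{-2t(\varphi+w)}dV=e^{-W(0)}d\lambda$, and
$$I_t:=\|F_t\|^2_{\{|y|<1\},\,t(\varphi+w)}\le\big(1+1/R+o(1)\big)\pi^nt^{-n}e^{-W(0)}.$$

Let $0\le\vartheta\le1$ be a test function on the unit ball which equals $1$ for $|y|\le1/2$, and set
$$\Psi=2t(\varphi+w)+2n\,\vartheta(y)\log|y|.$$
The last term is non-positive, and its complex Hessian is bounded below by $-O(t/R^2)$. Hence $i\partial\dbar\Psi\geq\Theta:=t\,i\partial\dbar\varphi$ if $R$ is large. Apply Theorem \ref{T:Hormander} to $\vartheta(y)F_t$, with $H=O(R^{-2})$ supported in $1/2\le|y|\le1$. We obtain $f$ with $\int_D|f-\vartheta F_t|^2e^{-\Psi}dV\le O(R^{-2})I_t$. As $e^{-\Psi}$ is not integrable near $p$, we have $f(p)=F_t(p)$. Moreover, $\|f\|^2_{D,t(\varphi+w)}\le(1+O(1/R))I_t$. Let $t\to\infty$ and then $R\to\infty$.
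\end{proof}

The upper bound follows from part (a).

\begin{lemma}\label{L:upper}
$\limsup n!\,t^{-n}N_\Omega(K,t)\le C(K,\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{E:exhaust} and (P3), it suffices to bound the left side by $C(K_2,D)$, where $K_2\subset D$ is a compact neighbourhood of $K$. Let $K_1$ be a compact neighbourhood of $K$ in the interior of $K_2$, and let $u=u_{K_2,D}$. Given $0<\varepsilon<1/3$, choose a compact set $L\supset K_2\cup\{u<-\varepsilon\}$ and an open set $U$ with $L\subset U\Subset D$. For large $k$, the function $\varphi=u^{(k)}+|z|^2/k$ on $U$ satisfies
$$\varphi\le-1+\varepsilon\ \text{ on }K_1,\qquad\varphi\geq-\varepsilon\ \text{ on }U\setminus L,\qquad\int_L\MA(\varphi)\le C(K_2,D)+\varepsilon.$$

Let $V$ be a finite dimensional space as in the definition of $N_\Omega(K,t)$, and put $s=t/(1-3\varepsilon)$. For $f\in V$, the mean value inequality gives
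$$\|f\|^2_{U\setminus L,s\varphi}\le e^{2s\varepsilon+2t}\max_K|f|^2\le Ae^{2s\varepsilon+2t}\int_{K_1}|f|^2dV\le Ae^{-2s\varepsilon}\|f\|^2_{L,s\varphi},$$
with $A$ independent of $f$ and $t$. Sum over a basis of $V$ which is orthonormal for $\|\cdot\|_{U,s\varphi}$. This yields
$$\dim V\le(1+Ae^{-2s\varepsilon})\int_LB_{U,s\varphi}\,dV\le(1+o(1))\frac{s^n}{n!}\big(C(K_2,D)+\varepsilon\big).$$
Now let $\varepsilon\to0$.
\end{proof}

The cut-off functions for the lower bound come from the following observation.

\begin{lemma}\label{L:bump}
Let $u$ be plurisubharmonic on $\Omega$ with $-1\le u\le0$, and let $S$ be a compact neighbourhood of a compact set $L$. Then there is a plurisubharmonic function $\hat u$ with $u\le\hat u\le0$ such that $\hat u=u$ outside $S$, and $\hat u>u$ at $\MA(u)$-almost every point of $L$.
\end{lemma}

\begin{proof}
Let $B\subset S$ be a coordinate ball and take $\hat u$ from (P4). By (P5),
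$$\MA(\max(u+\varepsilon,\hat u))\geq\mathbf 1_{\{u=\hat u\}}\MA(u)$$
for every $\varepsilon>0$. As $\varepsilon\to0$, the left side tends to $\MA(\hat u)$, which vanishes in $B$. So $\hat u>u$ at $\MA(u)$-almost every point of $B$. Cover $L$ by finitely many such balls and average the corresponding functions.
\end{proof}

\begin{lemma}\label{L:transplant}
Let $-2\le a\le v\le0$ be plurisubharmonic functions on $\Omega$ which agree outside a compact subset of $D$. Let $\varepsilon>0$, let $\theta\colon\mathbb R\to[0,1]$ be smooth with $\theta=0$ on $(-\infty,0]$, and put
$$\chi=\theta(v-a),\qquad\psi=v+\varepsilon(e^v+e^a).$$
Then there is a constant $A$ such that for all $t>0$ and all holomorphic $n$-forms $F$ on $D$, some $f\in A^2(\Omega)$ satisfies
$$\|f-\chi F\|^2_{\Omega,t\psi}\le\frac At\,\|F\|^2_{\{v>a\},t\psi}.$$
\end{lemma}

\begin{proof}
Fix $D_j\supset D$. On $D_j$, define $\chi_k$ and $\psi_k$ in the same way from $a_k=a^{(k)}$ and $v_k=v^{(k)}$. For large $k$, the $\chi_k$ are supported in a fixed compact subset of $D$. We have
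$$i\partial\dbar\psi_k\geq\frac\varepsilon{e^2}\big(i\partial v_k\wedge\dbar v_k+i\partial a_k\wedge\dbar a_k\big)\geq\frac\varepsilon{2e^2}\,i\partial(v_k-a_k)\wedge\dbar(v_k-a_k).$$
So Theorem \ref{T:Hormander} applies to $\chi_kF$ on $D_j$ with
$$\Psi=2t\psi_k+|z|^2/k,\qquad\Theta=i\partial\dbar\Psi,\qquad H=\frac{e^2}{\varepsilon t}\,\theta'(v_k-a_k)^2.$$
As $k\to\infty$, the functions $\chi_k$, $\Psi$ and $H$ converge boundedly at every point, and the limit of $H$ vanishes on $\{v=a\}$. Montel's theorem and Fatou's lemma give the estimate on $D_j$, with $A=e^2\varepsilon^{-1}\max_{[0,2]}|\theta'|^2$. This constant is independent of $j$, so we may let $j\to\infty$ in the same manner. Since $\psi$ is bounded, the limit belongs to $A^2(\Omega)$.
\end{proof}

We come to the main step. As in \cite{Lin,BN}, dimensions are counted through the eigenvalues of a Toeplitz operator.

\begin{lemma}\label{L:lower}
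If $S$ is a compact neighbourhood of a compact set $L\subset\Omega$, then $\liminf n!\,t^{-n}N_\Omega(S,t)\geq C(L,\Omega)$.
\end{lemma}

\begin{proof}
Let $-1\le u\le0$ be plurisubharmonic on $\Omega$, put $\mu=\int_L\MA(u)$, and fix $0<\varepsilon<1$. Take $\hat u$ from Lemma \ref{L:bump}. Choose $\delta>0$ so small that
$$Q=\{\varepsilon(\hat u-u)>5\delta\}\subset S\qquad\text{satisfies}\qquad\int_Q\MA(u)>\mu-\varepsilon.$$
Choose $D$ and an open set $U$ with $S\subset U\Subset D$.

\medskip
\emph{Step 1. A local substitute for $u$.} Let $\varphi_k=u^{(k)}+|z|^2/k$. For large $k$ we have $-1\le u\le\varphi_k\le1$ on $D$, so that $\MA(\varphi_k)\le2^nC(\,\cdot\,,D)$. By (P1), the set $Q$ becomes open when a suitable open set of arbitrarily small capacity is added to it. Weak convergence therefore gives $\liminf\int_Q\MA(\varphi_k)\geq\int_Q\MA(u)$.

The open sets $E_k=U\cap\{\varphi_k>u+\delta\}$ satisfy $C(E_k,D)\to0$, again by (P1). Let $h_k=u_{E_k,D}$. For every compact set $E\subset\{h_k<-\delta\}$ we have $h_k/\delta\le u_{E,D}$, whence $C(E,D)\le\delta^{-n}C(E_k,D)$ by (P2) and (P3). Thus the $\MA(\varphi_k)$-measure of $\{h_k<-\delta\}$ tends to $0$. Fix a large $k$ and write $\varphi=\varphi_k$, $h=h_k$ and $Q'=Q\cap\{h\geq-\delta\}$. Then
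\begin{equation}\label{E:good}
\int_{Q'}\MA(\varphi)>\mu-\varepsilon,\qquad\varphi+2h\le u+\delta\ \text{ on }U,\qquad\varphi+2h\geq u-2\delta\ \text{ on }Q'.
\end{equation}
For the middle inequality, note that $\varphi+2h=\varphi-2\le u$ on $E_k$.

\medskip
\emph{Step 2. The global weight.} Put
$$a=(1+\varepsilon)u\ \text{ on }\Omega,\qquad b=\varphi+2h+\varepsilon\hat u-2\delta\ \text{ on }D.$$
By \eqref{E:good}, we have $b<0$ on $U$, $b<a$ on $U\setminus S$, and $b\geq a+\delta$ on $Q'$. Hence the function $v$ which equals $\max(a,b)$ on $U$ and $a$ outside $S$ is plurisubharmonic on $\Omega$, and $-2\le a\le v\le0$. Let $\chi$ and $\psi$ be as in Lemma \ref{L:transplant}, with $\theta=1$ on $[\delta,\infty)$. Then
$$\chi=1\ \text{ on }Q',\qquad\{\chi\neq0\}\subset\{v>a\}\subset S,\qquad-1-\varepsilon\le\psi\le2\varepsilon.$$
On $D$ we also use the bounded weight $\psi'=b+\varepsilon(e^v+e^a)$. It agrees with $\psi$ on $\{v>a\}$, and $\psi'-\varphi$ is plurisubharmonic.

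\medskip
\emph{Step 3. Counting on $D$.} Give $A^2(D)$ the norm $\|\cdot\|_{D,t\psi'}$, where $t\geq1$. Let $1\geq\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of the compact form $\|\chi F\|^2_{D,t\psi'}$. Their sum is $\int_D\chi^2B_{D,t\psi'}\,dV$. By Lemma \ref{L:density}(b), Fatou's lemma and \eqref{E:good},
\begin{equation}\label{E:trace}
\liminf_{t\to\infty}n!\,t^{-n}\sum_m\lambda_m>\mu-\varepsilon.
\end{equation}

The small eigenvalues contribute little to this sum. Indeed, if $\lambda_m>0$, then on the span of the first $m$ eigenvectors we have $\int_D|F|^2dV\le e^{A_1t}\lambda_m^{-1}\max_S|F|^2$, with $A_1$ independent of $m$ and $t$. Lemma \ref{L:upper}, applied to the manifold $D$, shows that $N_D(S,s)=O(s^n)$ for $s\geq1$. Hence $m\le A_2(t+\log(1/\lambda_m))^n$ for some constant $A_2$. For $m>A_2(2t)^n$ this gives $\lambda_m\le\exp(-\frac12(m/A_2)^{1/n})$. Consequently, the sum of the eigenvalues below $t^{-1/2}$ is $O(t^{n-1/2})$.

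Let $V_t$ be the span of the eigenvectors with $\lambda_m\geq t^{-1/2}$. As $\lambda_m\le1$, it follows from \eqref{E:trace} that $\dim V_t\geq(\mu-\varepsilon)t^n/n!$ for large $t$.

\medsk\emph{Step 4. Passage to $\Omega$.} For $F\in V_t$, let $f$ be the orthogonal projection of $\chi F$ onto $A^2(\Omega)$ with respect to $\|\cdot\|_{\Omega,t\psi}$. Since $\psi=\psi'$ on $\{v>a\}$, Lemma \ref{L:transplant} gives
$$\|f-\chi F\|^2_{\Omega,t\psi}\le\frac At\|F\|^2_{D,t\psi'}\le\frac A{\sqrt t}\|\chi F\|^2_{\Omega,t\psi}.$$
Recall that $\chi F$ vanishes outside $S$. For large $t$, the linear map $F\mapsto f$ is therefore injective, and
$$\|f\|_{\Omega,t\psi}\le\|\chi F\|_{\Omega,t\psi}\le2\|f\|_{S,t\psi}.$$
The oscillation of $\psi$ is at most $1+3\varepsilon$. Hence $\|f\|\le e^{(1+4\varepsilon)t}\max_S|f|$ for large $t$, and
$$N_\Omega\big(S,(1+4\varepsilon)t\big)\geq(\mu-\varepsilon)\,t^n/n!.$$
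Let $\varepsilon\to0$ and take the supremum over $u$.
\end{proof}

It remains to remove the neighbourhood $S$. This is done with the two-constants theorem.

\begin{lemma}\label{L:twoconstants}
Let $K,S\subset D$ be compact, and assume that $u_{K,D}\le-\kappa<0$ on $S$. Then there is a constant $A$ such that $N_\Omega(K,(t+A)/\kappa)\geq N_\Omega(S,t)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
There are constants $A_0,A>0$ such that for every $f\in A^2(\Omega)$ with $\|f\|=1$, the function $\sigma=\log|f|+A_0|z|^2-A$ is plurisubharmonic on $D$ and $\sigma\le\min(0,\log|f|)$. If $\max_K|f|\le e^{-s}$ with $s>0$, then $\sigma\le s\,u_{K,D}$, and so $\max_S|f|\le e^{A-\kappa s}$. Thus $\max_S|f|\geq e^{-t}$ implies $\max_K|f|\geq e^{-(t+A)/\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $K\subset D$ and $0<\kappa<1$. The set $G=\{u_{K,D}<-\kappa\}$ is open, and $K\setminus G$ is pluripolar by (P3). Hence $C(K,\Omega)$ is the supremum of $C(L,\Omega)$ over all compact sets $L\subset K\cap G$. Apply Lemmas \ref{L:lower} and \ref{L:twoconstants} to a compact neighbourhood $S\subset G$ of $L$. This shows that
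$$\liminf_{t\to\infty}n!\,t^{-n}N_\Omega(K,t)\geq\kappa^nC(K,\Omega).$$
Let $\kappa\to1$ and combine with Lemma \ref{L:upper}.
\end{proof}

\begin{remark}\label{R:remark}
(a) Let $K$ be non-pluripolar. Let $d_m$ and $b_m$ be the Kolmogorov and Bernstein widths of the unit ball of $A^2(\Omega)$ with respect to the maximum norm on $K$. The function $N_\Omega(K,t)$ is the counting function of the numbers $\log(1/b_m)$, and $b_m\le d_m\le(m+1)^2b_m$ by \cite{MH}. So Theorem \ref{T:main} says that
$$\lim_{m\to\infty}\frac{\log(1/d_m)}{m^{1/n}}=\Big(\frac{n!}{C(K,\Omega)}\Big)^{1/n}\in(0,\infty].$$

(b) In this generality, $A^2(\Omega)$ cannot be replaced by the bounded holomorphic functions. Consider the complement of a planar Cantor set with positive logarithmic capacity and zero analytic capacity.

(c) Pseudoconvexity cannot be dropped. Join the unit ball in $\C^2$ to $\{|z|>2\}$ by a thin tube. The resulting domain has trivial Bergman space, by Hartogs' theorem. It has strictly convex boundary points, and hence compact subsets of positive capacity.

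(d) An infinite dimensional Bergman space need not have maximal growth. On the product of a disc and a punctured torus, bounded plurisubharmonic functions depend on the first variable only. So the capacity vanishes, although the Bergman space is isomorphic to that of the disc.
\end{remark}

\subsection*{Proof of Theorem \ref{T:criterion}}

The next lemma adapts an argument of Chiose \cite{Chi} and Popovici \cite{Pop} for K\"ahler currents on compact manifolds. The capacity takes over the role of the volume of a cohomology class.

\begin{lemma}\label{L:surface}
Let $n=2$, and let $B\Subset\Omega$ be a coordinate ball with $\gamma=C(\bar B,\Omega)>0$. Then some plurisubharmonic function $u\le0$ on $\Omega$, $u\not\equiv-\infty$, is strictly plurisubharmonic on $B$.
\end{lemma}

\begin{proof}
Put $\beta=dd^c|z|^2$ and assume that $B\Subset D_1$. Let $\mathcal S$ be the convex set of smooth semipositive $(1,1)$-forms $S$ with compact support in $B$ and $\int S\wedge\beta=1$. Fix $S\in\mathcal S$. By \cite{CKNS,GL}, the Dirichlet problem
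$$(dd^cu_j)^2=S\wedge\beta+\varepsilon_j\beta^2\ \text{ on }D_j,\qquad u_j=0\ \text{ on }bD_j,$$
has a smooth strictly plurisubharmonic solution. Here $\varepsilon_j>0$ is chosen so that the total mass is at most $2$. If $\max_{\bar B}u_j=-s$, then $u_j\le s\,u_{\bar B,D_j}$, so $s^2\gamma\le2$ by (P2). The negative plurisubharmonic functions on $D_2$ whose maximum on $\bar B$ is at least $-\sqrt{2/\gamma}$ form a bounded set in $L^1_{\rm loc}$. Hence there is a constant $A$, independent of $S$ and of $j\geq2$, with
$$\int_{D_1}|u_j|\,dV\le A,\qquad\int_Bdd^cu_j\wedge\beta\le A.$$

Write $\alpha=dd^cu_j$. Diagonalizing $\alpha$ with respect to $\beta$ gives the inequality of densities
$$(\alpha\wedge S)(\alpha\wedge\beta)\geq\tfrac12\,\alpha^2\,(S\wedge\beta)\geq\tfrac12(S\wedge\beta)^2.$$
By the Cauchy--Schwarz inequality, $\int\alpha\wedge S\geq1/(2A)$.

Let $\mathcal U$ be the set of plurisubharmonic functions $u\le0$ on $\Omega$ with $\int_{D_1}|u|\,dV\le A$. It is convex and compact in $L^1_{\rm loc}$. A subsequence of $(u_j)$ converges to some $u\in\mathcal U$ with $\int dd^cu\wedge S\geq1/(2A)$. This integral is affine in $u$ and in $S$, and continuous in $u$. By the minimax theorem, a single $u\in\mathcal U$ satisfies the inequality for all $S\in\mathcal S$. That is, $dd^cu\geq\beta/(2A)$ on $B$.
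\end{proof}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
Let $K,S\subset D$ be compact with $K$ non-pluripolar. Then $u_{K,D}$ has a negative maximum on $S$. So Lemma \ref{L:twoconstants} shows that (i) and (ii) are equivalent. By Theorem \ref{T:main}, (i) holds exactly if $\MA(u)\neq0$ for some bounded plurisubharmonic function $u$. In that case Lemma \ref{L:bump} gives (iii). In the opposite case all bounded plurisubharmonic functions are maximal, and (iii) fails.

Clearly (v) implies (iv). If $\varphi$ is as in (iv), then $\varphi+\vartheta$ is plurisubharmonic for some non-zero test function $\vartheta$. The pair $e^\varphi$, $e^{\varphi+\vartheta}$ yields (iii).

Finally, let $n=2$ and assume (ii). By Theorem \ref{T:main}, Lemma \ref{L:surface} applies to each member of a countable covering of $\Omega$ by coordinate balls. Add the resulting functions, with positive coefficients so small that the series converges in $L^1_{\rm loc}$. This gives (v).
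\end{proof}

\subsection*{Proof of Theorem \ref{T:hyperbolic}}

Let $\mathcal W$ be the family of all sets $\{\hat u>u\}$, where $-1\le u\le\hat u\le0$ are plurisubharmonic on $\Omega$ and agree outside a compact set. The following lemma is a plurifine version of Sibony's criterion for hyperbolicity \cite{Sib}.

\begin{lemma}\label{L:kobayashi}
If $p$ lies in a member of $\mathcal W$, then $|f'(0)|$ is bounded on the family of holomorphic maps $f$ from the unit disc to $\Omega$ with $f(0)=p$.
\end{lemma}

\begin{proof}
Let $\hat u=u$ outside the compact set $S$, and let $2c=\hat u(p)-u(p)>0$. Choose $0<\rho\le1$ such that $u<u(p)+c/2$ for $|z-p|<\rho$. Choose $\varepsilon>0$ such that $\varepsilon(1+|z-p|^2)<c$ near $S$. The functions
$$a=\max\big(u,\ \hat u-c+\varepsilon\max(|z-p|^2,\rho^2)\big),\qquad b=\max\big(u,\ \hat u-c+\varepsilon|z-p|^2\big),$$
defined near $S$ and extended by $u$, are bounded and plurisubharmonic on $\Omega$. We have $a\geq b$, with equality for $|z-p|\geq\rho$.

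Suppose that $f_k(0)=p$ and $|f_k'(0)|\to\infty$. Let $r_k$ be the largest radius such that $|f_k(\zeta)-p|<\rho$ for $|\zeta|<r_k$. Then $r_k\to0$. Put $g_k(\zeta)=f_k(r_k\zeta)$. Along a subsequence, $a\circ g_k$ and $b\circ g_k$ converge in $L^1_{\rm loc}(\C)$ to bounded subharmonic functions, that is, to constants $a_0$ and $b_0$.

On the disc $|\zeta|<1/2$ we have $|g_k-p|\le\rho/2$, by the Schwarz lemma. The mean of $\hat u\circ g_k\le0$ over this disc is at least $\hat u(p)$. Therefore $\hat u\circ g_k\geq\hat u(p)-c/2$ on a fraction at least $c/2$ of the disc. At the image points $\hat u-c>u$, and so $a-b\geq3\varepsilon\rho^2/4$. It follows that $a_0>b_0$.

By the maximum principle, each circle $|\zeta|=s$ with $1\le s\le2$ contains a point at which $|g_k-p|\geq\rho$. At this point $a\circ g_k=b\circ g_k$. Hartogs' lemma thus gives
$$\min_{|\zeta|=s}a\circ g_k\le b_0+o(1),$$
uniformly in $s$. On the other hand, on $|\zeta|<3$ we may write
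$$a\circ g_k=H_k+\int\log|\zeta-\xi|\,d\nu_k(\xi),$$
where the mass of $\nu_k$ tends to $0$ and the harmonic functions $H_k$ tend to $a_0$ locally uniformly. For $|\zeta|=s$, the integral is at least $\int\log\big|s-|\xi|\big|\,d\nu_k(\xi)$. The mean of the latter expression over $1\le s\le2$ tends to $0$. Hence $a_0\le b_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hyperbolic}]
(a) By (P5), there is a countable union $W$ of members of $\mathcal W$ which contains every member up to a pluripolar set. Put $Z=\Omega\setminus W$. By Lemma \ref{L:kobayashi}, it suffices to show that this Borel set is pluripolar.

If it is not, it contains a non-pluripolar compact set $K$. Theorems \ref{T:main} and \ref{T:criterion} give $C(K,\Omega)>0$. So $\int_K\MA(u)>0$ for some plurisubharmonic $u$ with $-1\le u\le0$. By Lemma \ref{L:bump}, a member of $\mathcal W$ meets $K$ in a set of positive $\MA(u)$-measure. This set is not pluripolar, which contradicts the choice of $W$.

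(b) The points at which $A^2(\Omega)$ does not generate the $k$-jets form an analytic set. Suppose that it is all of $\Omega$. Near a point where the jet map has maximal rank, the coefficients of all forms in $A^2(\Omega)$ are then annihilated by a non-zero linear differential operator $P$ with holomorphic coefficients. Let $l$ be the order of $P$, and let $p$ be a point at which its principal symbol is not the zero polynomial.

The principal part of $P$ at $p$ maps the homogeneous polynomials of each degree $m\geq l$ onto those of degree $m-l$. So $P$ maps the $m$-jets at $p$ onto the $(m-l)$-jets. Hence the $m$-jets at $p$ of the elements of $A^2(\Omega)$ span a space of dimension $O(m^{n-1})$. Let $K$ be a small closed coordinate ball centred at $p$. If the $m$-jet of $f$ at $p$ vanishes, then $\max_K|f|\le A2^{-m}\|f\|$ by the Schwarz lemma. Thus $N_\Omega(K,t)=O(t^{n-1})$, contrary to maximal growth.
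\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cover}]
Let $\pi\colon\tilde X\to X$ be the covering and $Y\subset X$ a hyperplane section. Then $\Omega=\tilde X\setminus\pi^{-1}(Y)$ is connected, satisfies (iv), and is Stein, being a covering of a Stein manifold. Let $Z$ be as in the preceding proof. For $p\in\Omega\setminus Z$, there are bounded plurisubharmonic functions $u$ and $\hat u$ which differ at $p$ and agree outside a compact set $S\subset\Omega$. They extend to $\tilde X$ and are constant on each entire curve through $p$. Such a curve stays in $S$ and is therefore constant. Since entire curves lift to $\tilde X$, all non-constant ones in $X$ lie in $Y\cup\pi(Z)$.
\end{proof}

\section{Examples}

The first example shows that maximal growth is possible when $\mathfrak c'(\Omega)=\Omega$, and that the set $Z$ in Theorem \ref{T:hyperbolic} may have to be dense. The second one shows that (iv) does not imply (v) in $\C^3$.

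\begin{example}\label{E:lines}
Let $(a_j)$ be dense in the unit disc, put $v(z)=\sum_j2^{-j}\log(|z-a_j|/2)$, and consider the pseudoconvex domain
$$\Omega=\big\{(z,w)\in\C^2:|z|<1,\ |w|<e^{-v(z)}\big\}.$$
It contains the dense family of lines $\{a_j\}\times\C$. The function
$$v(z)+\tfrac12\log(1+|w|^2)+|z|^2$$
is bounded from above and strictly plurisubharmonic on $\Omega$. So $A^2(\Omega)$ has maximal growth.

Now let $\varphi\le0$ be plurisubharmonic on $\Omega$ and strictly plurisubharmonic near some point. By density, we may take this point to be of the form $(a_j,w_0)$. For $(z,w)$ close to it, $\varphi(z,\cdot)$ is subharmonic on the disc of radius $e^{-v(z)}/2$ about $w$. Unless it is identically $-\infty$, its Riesz mass in the unit disc about $w$ is at least a constant $c>0$. Jensen's formula gives $\varphi(z,w)\le c\,(v(z)+\log2)$. Thus $\varphi$ has a positive Lelong number at $(a_j,w_0)$, and $\mathfrak c'(\Omega)=\Omega$.
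\end{example}

\begin{example}\label{E:three}
Let $U=\{z\in\C^2:\re z_1>0,\ |z_2|<1\}$ and $g(z)=\sin z_1-2z_2$, and put
$$\Omega=\big\{(z,w)\in U\times\C:|g(z)w|<1\big\}.$$
The bounded function $|1+z_1|^{-2}+|z_2|^2+|gw|^2$ is plurisubharmonic, and strictly so where $g\neq0$. Hence (iv) holds. Suppose that a negative plurisubharmonic function $\varphi\not\equiv-\infty$ is strictly plurisubharmonic near a point $(z^0,w^0)$ with $g(z^0)=0$.

The function $\varphi(z,y/g(z))$ extends to a negative plurisubharmonic function on $U\times\{|y|<1\}$. Subtract the largest multiple of $\log|y|$ which leaves it plurisubharmonic, and call the result $\Phi$. Then $\Phi\le0$ by the maximum principle, and $dd^c\Phi$ does not charge $\{y=0\}$. Let $m(z,s)$ be the mean of $\Phi(z,\cdot)$ over the circle $|y|=e^s$. It is convex and increasing in $s<0$. For almost every $z$, its slope tends to $0$ as $s\to-\infty$. The strict plurisubharmonicity of $\varphi$ gives constants $c,A>0$ such that, for almost all $z$ near $z^0$, the slope is at least $2c$ when $s\geq\log|g(z)|+A$.

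By Kiselman's minimum principle \cite{Kis}, the function
$$\psi(z)=\inf_{s<0}\big(m(z,s)-cs\big)$$
is plurisubharmonic on $U$. It satisfies $\psi\le0$ and $\psi\not\equiv-\infty$, and $\psi\le c\,(\log|g|+A)$ near $z^0$. The curve $\{g=0\}\subset U$ is smooth and connected. By Siu's theorem on the analyticity of the upper level sets of Lelong numbers \cite{Siu}, the Lelong number of $\psi$ is at least $c$ along the whole curve. For almost every $z_2$, the function $\psi(\cdot,z_2)$ is therefore a non-positive subharmonic function on the right half-plane, not identically $-\infty$, with Riesz mass at least $c$ at each point of a sequence $\zeta+2\pi k$, $k\geq1$. This violates the Blaschke condition. So (v) fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{BN} O.~F. Bandtlow and S. Nivoche, New solution of a problem of Kolmogorov on width asymptotics in holomorphic function spaces, \emph{J. Eur. Math. Soc.} 24 (2022).

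\bibitem{BT82} E. Bedford and B.~A. Taylor, A new capacity for plurisubharmonic functions, \emph{Acta Math.} 149 (1982), 1--40.

\bibitem{BT87} E. Bedford and B.~A. Taylor, Fine topology, \v Silov boundary, and $(dd^c)^n$, \emph{J. Funct. Anal.} 72 (1987), 225--251.

\bibitem{Ber} R. Berman, Bergman kernels and local holomorphic Morse inequalities, \emph{Math. Z.} 248 (2004), 325--344.

\bibitem{BL} B. Berndtsson and L. Lempert, A proof of the Ohsawa--Takegoshi theorem with sharp estimates, \emph{J. Math. Soc. Japan} 68 (2016), 1461--1472.

\bibitem{BD} S. Boucksom and S. Diverio, A note on Lang's conjecture for quotients of bounded domains, \emph{\'Epijournal G\'eom. Alg\'ebrique} 5 (2021).

\bibitem{CKNS} L. Caffarelli, J.~J. Kohn, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations II, \emph{Comm. Pure Appl. Math.} 38 (1985), 209--252.

\bibitem{Car} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, Princeton, 1967.

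\bibitem{Chi} I. Chiose, The K\"ahler rank of compact complex manifolds, \emph{J. Geom. Anal.} 26 (2016), 603--615.

\bibitem{Dem} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 457--511.

\bibitem{GHH} A.-K. Gallagher, T. Harz and G. Herbort, On the dimension of the Bergman space for some unbounded domains, \emph{J. Geom. Anal.} 27 (2017), 1435--1444.

\bibitem{GL} B. Guan and Q. Li, Complex Monge--Amp\`ere equations and totally real submanifolds, \emph{Adv. Math.} 225 (2010), 1185--1223.

\bibitem{GZ} Q. Guan and X. Zhou, A solution of an $L^2$ extension problem with an optimal estimate and applications, \emph{Ann. of Math.} 181 (2015), 1139--1208.

\bibitem{HST} T. Harz, N. Shcherbina and G. Tomassini, On defining functions for unbounded pseudoconvex domains, preprint, 2014.

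\bibitem{Kis} C.~O. Kiselman, The partial Legendre transformation for plurisubharmonic functions, \emph{Invent. Math.} 49 (1978), 137--148.

\bibitem{Lin} N. Lindholm, Sampling in weighted $L^p$ spaces of entire functions in $\C^n$ and estimates of the Bergman kernel, \emph{J. Funct. Anal.} 182 (2001), 390--426.

\bibitem{MH} B.~S. Mityagin and G.~M. Henkin, Inequalities between $n$-diameters, \emph{Trudy Sem. Funktsional. Anal. Voronezh} 7 (1963), 97--103.

\bibitem{Niv} S. Nivoche, Proof of a conjecture of Zahariuta concerning a problem of Kolmogorov on the $\epsilon$-entropy, \emph{Invent. Math.} 158 (2004), 413--450.

\bibitem{Pol} E.~A. Poletsky, Approximation of plurisubharmonic functions by multipole Green functions, \emph{Trans. Amer. Math. Soc.} 355 (2003), 1579--1591.

\bibitem{Pop} D. Popovici, Sufficient bigness criterion for differences of two nef classes, \emph{Math. Ann.} 364 (2016), 649--655.

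\bibitem{Sib} N. Sibony, A class of hyperbolic manifolds, in \emph{Recent developments in several complex variables}, Ann. of Math. Stud. 100, Princeton Univ. Press, 1981, 357--372.

\bibitem{Siu} Y.-T. Siu, Analyticity of sets associated to Lelong numbers and the extension of closed positive currents, \emph{Invent. Math.} 27 (1974), 53--156.

\bibitem{Wid} H. Widom, Rational approximation and $n$-dimensional diameter, \emph{J. Approx. Theory} 5 (1972), 343--361.

\bibitem{Wie} J. Wiegerinck, Domains with finite dimensional Bergman space, \emph{Math. Z.} 187 (1984), 559--562.

\bibitem{Yuan} Y. Yuan, Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces, arXiv:2610.21749.

\bibitem{Zak} V. Zakharyuta, Kolmogorov problem on widths asymptotics and pluripotential theory, \emph{Contemp. Math.} 481 (2009), 171--196.

\end{thebibliography}

\end{document}
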